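# Equality of quenched and averaged large deviations for random walk in a space–time product environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider nearest-neighbor random walk on $\mathbb Z^d$ in a uniformly elliptic space–time product environment. In every dimension and at every velocity, we prove that the quenched and averaged rate functions agree if and only if the associated exponential martingale has a positive limit. For $d\le2$ this is an explicit condition on the law of one site. For $d\ge3$, the equality set contains a neighborhood of every interior velocity at which the second moment method works or is critical. On this set the limit has all moments of order below $1+2/d$, and this exponent is optimal at each of its boundary points inside the domain. The equality set can be disconnected. At an interior velocity of equality, the conditioned walk is described by a Doob $h$-transform. At any other interior velocity, almost surely no path has the statistics of the conditioned averaged walk.

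## 1. Introduction

A random walk in a random environment can reach an atypical velocity either by its own effort or with the help of an atypical environment. Only the first option is available when the environment is frozen. We determine when the two options have the same exponential cost, for environments that are resampled at each time step.

Let $U=\{\pm e_1,\dots,\pm e_d\}$. The environment $\omega\in\Omega$ consists of probability vectors $\omega_{n,x}=(\pi_{n,n+1}(x,x+z))_{z\in U}$, indexed by $(n,x)\in\mathbb Z\times\mathbb Z^d$, which are i.i.d. under $\mathbb P$. We abbreviate $\pi(z)=\pi_{0,1}(0,z)$ and assume that these variables are bounded below by a positive constant. The shifts are $(T_{m,y}\omega)_{n,x}=\omega_{n+m,x+y}$. The $\sigma$-algebra $\mathcal B_n^+$ is generated by the environment at times $\ge n$, and $\mathcal F_n$ by the environment at times $0,\dots,n-1$.

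The walk $(X_n)$ starts at the origin and has steps $Z_n=X_n-X_{n-1}$. Its quenched law is $P^\omega_{o,o}$ and its averaged law is $P_{o,o}$. Put
$$q(z)=\mathbb E\pi(z),\qquad \phi(\theta)=\sum_zq(z)e^{\langle\theta,z\rangle},\qquad \xi_o=\sum_zq(z)z,\qquad \mathcal D=\operatorname{conv}(U).$$
Under $P_{o,o}$, the velocity $X_n/n$ satisfies a large deviation principle (LDP) whose rate function $I_a$ is the convex conjugate of $\log\phi$. For a.e. $\omega$ it satisfies an LDP under $P_{o,o}^\omega$ with a deterministic rate function $I_q$. Both functions are finite and continuous on $\mathcal D$, and $I_a\le I_q$; see [RSY, Section 2]. We study the closed set
$$\mathcal E=\{\xi\in\mathcal D:I_q(\xi)=I_a(\xi)\}.$$

Yilmaz [Y] proved that $\mathcal E$ contains a neighborhood of $\xi_o$ when $d\ge3$. For nondegenerate environments, Yilmaz and Zeitouni [YZ] proved that $\mathcal E=\{\xi_o\}$ when $d=1$, and that $\xi_o$ is isolated in $\mathcal E$ when $d=2$. Rassoul-Agha, Seppäläinen and Yilmaz [RSY] gave characterizations of $\mathcal E$ at the exponential scale, in terms of entropy.

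**Definition 1.** For $\xi\in\operatorname{int}(\mathcal D)$, let $\theta$ solve $\xi=\nabla\log\phi(\theta)$ and set $q^\xi(z)=q(z)e^{\langle\theta,z\rangle}/\phi(\theta)$. For $\xi\in\partial\mathcal D$, set $q^\xi(z)=\max(\langle z,\xi\rangle,0)$. Define
$$w_{n,x}(z)=\pi_{n,n+1}(x,x+z)\,\frac{q^\xi(z)}{q(z)},\qquad w=w_{0,0}.$$
A path $\gamma$ of length $n$ from the origin has weight $w(\gamma)=\prod_{i<n}w_{i,\gamma_i}(\gamma_{i+1}-\gamma_i)$. Let
$$W_n(x)=\sum_{\gamma:\gamma_n=x}w(\gamma),\qquad u_n=\sum_xW_n(x),\qquad m_n(p)=\sum_x\mathbb E[W_n(x)^p].$$
The positive martingale $(u_n)$ has mean one, and we denote its limit by $u=u^\xi$. Finally, $d(\xi)$ is the dimension of the smallest face of $\mathcal D$ containing $\xi$, so $d(\xi)=d$ in the interior.

For every $\xi\in\mathcal D$, the vector $q^\xi$ has mean $\xi$ and $I_a(\xi)=\sum_zq^\xi(z)\log(q^\xi(z)/q(z))$. On $\partial\mathcal D$ it is the only probability vector on $U$ with mean $\xi$. Hence $\xi\mapsto q^\xi$ is continuous on $\mathcal D$.

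Our main result is the following.

**Theorem 1.** *For every $d\ge1$ and $\xi\in\mathcal D$, the following are equivalent.*

* (a) $I_q(\xi)=I_a(\xi)$.
* (b) $u^\xi>0$ *holds $\mathbb P$-a.s.*
* (c) $m_n'(1)=\sum_x\mathbb E[W_n(x)\log W_n(x)]\le0$ *for every $n\ge1$.*
* (d) *In the case $d(\xi)\le2$,*
$$\sum_{z\in U}\frac{q^\xi(z)}{q(z)}\,\pi(z)=1\qquad\mathbb P\text{-a.s.}$$
*In the case $d(\xi)\ge3$, there is $C<\infty$ such that*
$$\mathbb P\Big(\sup_nu_n>v\Big)\le Cv^{-1-2/d(\xi)}\qquad\text{for all }v\ge1.$$

Thus $\mathcal E$ is explicit when $d\le2$, and $\mathcal E\cap\partial\mathcal D$ is explicit when $d=3$.

Let $h(y)$ be the probability that the difference of two independent $q^\xi$-walks, started at $y$, visits $0$ at some time $n\ge0$. Set
$$B=B(\xi)=\sum_{z,z'}\mathbb E[w(z)w(z')]\,h(z'-z).\tag{1.1}$$
The second moment argument of [Y] requires $B<1$. The next theorem shows that this argument never reaches the edge of $\mathcal E$ inside $\mathcal D$, and that the exponent in (d) cannot be improved.

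**Theorem 2.** *Let $d\ge3$ and $\xi\in\operatorname{int}(\mathcal D)$.*

* (i) *If $B(\xi)\le1$, then $\xi$ is an interior point of $\mathcal E$.*
* (ii) *If $\xi\in\partial\mathcal E$, then $\mathbb E[(u^\xi)^p]$ is finite for $1\le p<1+2/d$ and infinite for $p>1+2/d$. Such points $\xi$ exist unless the environment is deterministic.*

The effect of the disorder need not be monotone as $\xi$ moves away from $\xi_o$.

**Theorem 3.** *For every $d\ge2$, there is an environment law for which $\mathcal E$ is disconnected. For $d\ge3$, it can be chosen so that two components have nonempty interior.*

**Remark 1.** The closest earlier results concern the directed polymer with i.i.d. scalar weights on sites. There, Junk and Lacoin [JL1, JL2] proved the analogue of (a)$\Leftrightarrow$(b). The exponent $1+2/d$ and its optimality at the critical temperature come from [J1, J2, JL1].

Those theorems do not cover our model, in which the weights of the steps out of a site form an arbitrary dependent vector. Moreover, the Junk–Lacoin argument works strictly beyond the $L^2$ threshold, which here means $B>1$. At the threshold it is supplemented by results on pinning models [BS, BT], and [JL2] leaves that case open for general reference walks. We treat $B=1$ by a direct entropy estimate in Section 3.2. For $B>1$, a second entropy estimate gives the dichotomy and the exponent together. Ideas taken from the polymer literature are credited where they are used.

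**Remark 2.** For static environments, equality at low disorder is proved in [BMRS], and localization on $\partial\mathcal D$ is studied in [Ba]. For space–time Dirichlet environments, [BHL] gives a second moment bound and numerical evidence for a transition.

In Section 5 we turn to conditioning. Call a bounded measurable function $f$ on $\Omega\times U^{\mathbb N}$ *local* if it depends on finitely many time layers and finitely many steps. Write $f_j=f(T_{j,X_j}\omega,(Z_{j+i})_{i\ge1})$. For $\xi\in\operatorname{int}(\mathcal D)$, the formula
$$\int f\,d\bar\mu_\xi^\infty=E_{o,o}\big[e^{\langle\theta,X_L\rangle-L\log\phi(\theta)}f_N\big],\qquad N\text{ and }L-N\text{ large},\tag{1.2}$$
defines a probability measure invariant under $(\omega,(z_i)_{i\ge1})\mapsto(T_{1,z_1}\omega,(z_i)_{i\ge2})$ [Y, Propositions 1 and 2]. It induces a stationary $\Omega$-valued process $\mu_\xi^\infty$, with marginal $\mu_\xi^1$. Define
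$$A^\varepsilon_{\xi,n}(f)=\Big\{\Big|\frac1n\sum_{j<n}f_j-\int f\,d\bar\mu^\infty_\xi\Big|>\varepsilon\Big\},\qquad D^\delta_{\xi,n}=\Big\{\Big|\frac{X_n}n-\xi\Big|\le\delta\Big\}.$$

By [Y, Theorems 1 and 3], the conditional probability of $A^\varepsilon_{\xi,n}(f)$ given $D^\delta_{\xi,n}$ decays exponentially for small $\delta$. This holds under $P_{o,o}$ always, and a.s. under $P^\omega_{o,o}$ if $\xi\in\mathcal E$. Theorem 4 of [Y] identifies $\mu_\xi^\infty$ as a Doob transform when $d\ge3$ and $\xi$ is near $\xi_o$. We find the exact range of validity of both quenched statements.

**Theorem 4.** *Let $d\ge1$ and $\xi\in\operatorname{int}(\mathcal D)$.*

* (i) *If $\xi\in\mathcal E$, then $\mu_\xi^\infty$ is a stationary Markov process with kernel*
$$\bar\pi^\xi(\omega,T_{1,z}\omega)=\pi(z)\,e^{\langle\theta,z\rangle-\log\phi(\theta)}\,\frac{u(T_{1,z}\omega)}{u(\omega)}.$$
*Its marginal is absolutely continuous with respect to $\mathbb P$ on every $\mathcal B_n^+$. No other invariant probability measure is absolutely continuous on $\mathcal B_0^+$.*
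* (ii) *If $\xi\notin\mathcal E$, then $\mu_\xi^1$ and $\mathbb P$ are singular on $\mathcal B_0^+$. Moreover, there are a local $f$ and $\varepsilon>0$ such that, for a.e. $\omega$ and all large $n$, every nearest-neighbor path from the origin belongs to $A^\varepsilon_{\xi,n}(f)$.*

We do not identify the limit of the quenched conditioned process in case (ii).

## 2. Large values of the point-to-point weights

### 2.1. The setting

Sections 2 and 3 use only the following assumptions.

* The step set lies in the closed unit ball of $\mathbb Z^d$ and is not contained in an affine hyperplane.
* The vectors $w_{n,x}$ are i.i.d., with $w(z)\ge1/b$ and $\sum_zw(z)\le b$ for a constant $b\ge1$.
* $\hat q(z)=\mathbb Ew(z)$ is a probability vector. We denote its mean by $\xi$.

This covers interior velocities. It also covers a boundary velocity with $k=d(\xi)\ge1$, with $k$ in place of $d$. Indeed, the support $\{z_0,\dots,z_k\}$ of $q^\xi$ is then linearly independent. Replacing these steps by $0,e_1,\dots,e_k\in\mathbb Z^k$ does not change the times at which two paths meet.

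Write $\hat E$ for expectation with respect to the $\hat q$-walk and $\hat q_n(x)=\mathbb EW_n(x)$ for its transition probabilities. Set
$$\sigma^2=\operatorname{Var}\sum_zw(z),\qquad S_n=\sum_xW_n(x)^2,\qquad W^*=\sup_{n,x}W_n(x),\qquad u^*=\sup_nu_n.$$
We have $u_{n+1}\le bu_n$, and
$$\mathbb E[u_{n+1}^2\mid\mathcal F_n]=u_n^2+\sigma^2S_n,\tag{2.1}$$
$$W_{n+k}(x+y)\ge W_n(x)\cdot W_k(y)\circ T_{n,x}.\tag{2.2}$$
We also use the standard bound
$$\hat q_n(x)\le Cg_n(x),\qquad g_n(x):=n^{-d/2}e^{-|x-n\xi|/\sqrt n}.\tag{2.3}$$
It follows from $\max_x\hat q_n(x)\le Cn^{-d/2}$ and Hoeffding's inequality, by splitting the walk at time $\lfloor n/2\rfloor$. In the original model, the constant is locally uniform in $\xi\in\operatorname{int}(\mathcal D)$. Positive constants $c,C$ may change from line to line.

### 2.2. The main estimate

Let $J_n=\mathbb E[u_n\log u_n]$ and $\Psi(r)=r\log r-r+1\ge0$. The martingale property gives
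$$J_{t+\ell}-J_t=\mathbb E\big[u_t\Psi(u_{t+\ell}/u_t)\big].\tag{2.4}$$

**Lemma 1.** *If $m_n'(1)\le0$ for all $n$, then $\mathbb P(W^*>v)\le v^{-1-2/d}$ for all $v\ge1$.*

The concatenation of large values in the proof is from [JL1]. The comparison with the diffusive volume goes back to [J1].

*Proof.* The probability vector $W_n(\cdot)/u_n$ has at most $(2n+1)^d$ nonzero entries. Therefore
$$J_n\le m_n'(1)+d\log(2n+1)\le d\log(2n+1).\tag{2.5}$$
We show that $J_n$ grows polynomially if the conclusion fails at some $v>1$.

In that case there are $M\in\mathbb N$ and $p\in(1,1+2/d)$ such that, with probability at least $v^{-p}$, some $W_j(x)$ with $j\le M$ exceeds $v$. Restart at the first such time $j$, from the lexicographically first such $x$, and iterate. By (2.2) and independence,
$$\mathbb P\Big(\max_{j\le M\lceil\log_vr\rceil}\max_xW_j(x)\ge r\Big)\ge(vr)^{-p}\qquad(r\ge1).\tag{2.6}$$

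Fix a large $n$, and put $N=(5\sqrt n)^d$ and $\ell=M\lceil\log_v(8N)\rceil$. For $t\le n$, let $\Gamma_t=\{x:W_t(x)\ge u_t/(4N)\}$. The ball of radius $2\sqrt n$ around $t\xi$ contains at most $N$ lattice points. Its $\hat q_t$-mass is at least $3/4$ by Chebyshev's inequality. Hence
$$\mathbb E\sum_{x\in\Gamma_t}W_t(x)\ge\frac34-\frac14=\frac12.\tag{2.7}$$

For $x\in\Gamma_t$, let $A_x$ be the event that $W_j(y)\circ T_{t,x}\ge2u_t/W_t(x)$ for some $j\le\ell$ and some $y$. The threshold lies in $[2,8N]$, so (2.6) gives
$$\mathbb P(A_x\mid\mathcal F_t)\ge\alpha_x:=\Big(\frac{W_t(x)}{2vu_t}\Big)^p\ge cN^{1-p}\,\frac{W_t(x)}{u_t}.$$
Note that $\sum_x\alpha_x\le1$. Given $\mathcal F_t$, the events $A_x$ with $x$ in one residue class modulo $(2\ell+1)\mathbb Z^d$ are independent. Each of them implies $\max_{j\le\ell}u_{t+j}\ge2u_t$. Choosing the class with the largest sum of the $\alpha_x$, we get
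$$\mathbb P\Big(\max_{j\le\ell}u_{t+j}\ge2u_t\,\Big|\,\mathcal F_t\Big)\ge\frac12(2\ell+1)^{-d}\sum_{x\in\Gamma_t}\alpha_x.$$

Apply Doob's maximal inequality, conditionally on $\mathcal F_t$, to the nonnegative submartingale $(\Psi(u_{t+j}/u_t))_{j\ge0}$. With (2.4) and (2.7), it yields $J_{t+\ell}-J_t\ge c\,\ell^{-d}N^{1-p}$. Summing over $\lfloor n/\ell\rfloor$ consecutive blocks gives
$$J_n\ge c\,\frac{n^{1-d(p-1)/2}}{(\log n)^{d+1}}.$$
Since $p<1+2/d$, this contradicts (2.5). $\square$

### 2.3. The case $B>1$

We now transfer Lemma 1 from $W^*$ to $u^*$. Quadratic forms built from a Green function are used to prove localization in [CH, JL1]. We use an unnormalized version, which gives an exact supermartingale.

**Lemma 2.** *If $B>1$, then $\mathbb P(u^*>v)\le Cv^{-2}\,\mathbb E[(W^*\wedge v)^2]$ for all $v\ge1$.*

*Proof.* Let $T\ge0$ be the hitting time of $0$ for the difference of two independent $\hat q$-walks. For $s\in(0,1)$, let $h_s(y)$ be the expectation of $s^T$ when this difference starts at $y$. Then $h_s(0)=1$, and $h_s$ is summable because $h_s(y)\le s^{|y|/2}$. Also,
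$$\sum_{z,z'}\hat q(z)\hat q(z')h_s(y+z'-z)=h_s(y)/s\ge h_s(y)\qquad(y\ne0).$$
Since $h_s\uparrow h$ as $s\uparrow1$, we can fix $s$ such that
$$\kappa:=\sum_{z,z'}\mathbb E[w(z)w(z')]h_s(z'-z)-1>0.$$

Put $H_n=\sum_{x,y}W_n(x)W_n(y)h_s(y-x)$. Separating the terms with $x=y$, we find $\mathbb E[H_{n+1}\mid\mathcal F_n]\ge H_n+\kappa S_n$. By (2.1), $u_n^2-(\sigma^2/\kappa)H_n$ is a supermartingale. Moreover, $H_n\le\|h_s\|_1u_n\max_xW_n(x)$.

Let $\tau=N\wedge\inf\{n:u_n>v\}$, so that $u_\tau\le bv$. With $K=\sigma^2\|h_s\|_1/\kappa$, optional stopping gives
$$\mathbb Eu_\tau^2\le1+K\,\mathbb E[u_\tau(W^*\wedge bv)]\le1+\tfrac12\mathbb Eu_\tau^2+\tfrac12K^2\,\mathbb E[(W^*\wedge bv)^2].$$
Thus $v^2\,\mathbb P(\max_{n\le N}u_n>v)\le2+K^2b^2\,\mathbb E[(W^*\wedge v)^2]$. Let $N\to\infty$ and recall that $W^*\ge1$. $\square$

**Proposition 1.** *Assume that $m_n'(1)\le0$ for all $n$. If $d\le2$, then $\sigma=0$. If $d\ge3$ and $B>1$, then $\mathbb P(u^*>v)\le Cv^{-1-2/d}$.*

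*Proof.* For $d\ge3$, Lemma 1 gives $\mathbb E[(W^*\wedge v)^2]\le Cv^{1-2/d}$, and Lemma 2 applies.

Let $d\le2$ and suppose that $\sigma>0$. The difference walk is recurrent, so $B=1+\sigma^2>1$. The two lemmas give $\mathbb P(u^*>v)\le Cv^{-2}(1+\log v)$. Hence $(J_n)$ is bounded.

On the other hand, $\Psi(r)\ge(r-1)^2/(2b)$ on $(0,b]$. By (2.1) and (2.4),
$$J_{t+1}-J_t\ge\frac{\sigma^2}{2b}\,\mathbb E[S_t/u_t].$$
For $t\ge1$, two applications of the Cauchy–Schwarz inequality give
$$\frac9{16}\le\Big(\mathbb E\sum_{|x-t\xi|\le2\sqrt t}W_t(x)\Big)^2\le(5\sqrt t)^d\,\mathbb E[S_t/u_t].$$
So $J_{t+1}-J_t\ge ct^{-d/2}$ and $J_n\to\infty$, a contradiction. $\square$

## 3. The case $B\le1$

Throughout this section, $d\ge3$.

### 3.1. A criterion for $L^p$-boundedness

As in [J2], we study a moment of order $p\le2$ through the meetings of two paths. For $k\ge1$, let $R_k(t,x)$ be the sum of $w(\gamma)w(\gamma')$ over pairs of paths of length $t$ that both end at $x$ and meet at exactly $k$ of the times $1,\dots,t$. Then $W_t(x)^2=\sum_{k\ge1}R_k(t,x)$ for $t\ge1$. Define
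$$\rho_k(p,t)=\sum_{x:\hat q_t(x)>0}\mathbb E\big[R_k(t,x)W_t(x)^{p-2}\big],\qquad\rho_k(p)=\sum_{t\ge1}\rho_k(p,t).$$

**Lemma 3.** *Let $1+2/d<p\le2$.*

* (i) *Every $\rho_k(p)$ is finite. In the original model, it is continuous in $\xi\in\operatorname{int}(\mathcal D)$.*
* (ii) *$\sum_tm_t(p)<\infty$ if and only if $\rho_k(p)<1$ for some $k$. In that case $(u_n)$ is bounded in $L^p$.*

*Proof.* Since $R_1\le W_t^2$ and $p\le2$, we have $R_1W_t^{p-2}\le R_1^{p/2}$. Two paths contributing to $R_1$ use a common weight vector only at time $0$. Hence $\mathbb ER_1(t,x)\le b^2\hat q_t(x)^2$. Jensen's inequality and (2.3) give
$$\rho_1(p,t)\le b^p\sum_x\hat q_t(x)^p\le Ct^{-d(p-1)/2},\tag{3.1}$$
which is summable.

Split a pair of paths at its $k$th meeting, and use (2.2), $p\le2$ and independence. This gives
$$\rho_{k+l}(p,t)\le\sum_s\rho_k(p,s)\rho_l(p,t-s).$$
In particular, $\rho_k(p,\cdot)$ is dominated by the $k$-fold convolution of the bound (3.1), locally uniformly in $\xi$. Each $\rho_k(p,t)$ is continuous in $\xi$, so (i) follows.

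We also obtain $\rho_{k+l}(p)\le\rho_k(p)\rho_l(p)$. Since $\sum_{k\ge1}\rho_k(p)=\sum_{t\ge1}m_t(p)$, the equivalence in (ii) follows. Finally,
$$u_n-1=\sum_{t<n}\sum_xW_t(x)\Big(\sum_zw_{t,x}(z)-1\Big)$$
is a sum of martingale differences when the sites are ordered by time and then lexicographically. Burkholder's inequality and $p\le2$ give $\mathbb E|u_n-1|^p\le C\sum_tm_t(p)$. $\square$

**Proposition 2.** *If $B\le1$, then $\rho_k(p)<1$ for some $k\ge1$ and some $p\in(1+2/d,2]$.*

Since $\rho_1(2)=B$, only the case $B=1$ needs a proof. We assume $B=1$ for the rest of this section.

### 3.2. An entropy estimate at $B=1$

Consider the environment together with two paths $X,X'$. Let $\mathcal G_n=\sigma(\mathcal F_n,X_0,\dots,X_n)$ and $\mathcal G_n'=\sigma(\mathcal G_n,X'_0,\dots,X'_n)$. Define probability measures $Q_1,Q_2$ by
$$Q_1(d\omega,\gamma)=w(\gamma)\,\mathbb P(d\omega)\quad\text{on }\mathcal G_n,$$
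$$Q_2(d\omega,\gamma,\gamma')=w(\gamma)w(\gamma')h(\gamma_n'-\gamma_n)\,\mathbb P(d\omega)\quad\text{on }\mathcal G_n'.$$
The second family is consistent because $h$ is harmonic for the difference walk away from $0$, and $B=1=h(0)$. We denote the expectations by $E_1,E_2$. On $\mathcal G_n$,
$$\frac{dQ_2}{dQ_1}=M_n:=\sum_yW_n(y)h(y-X_n)>0.$$

Let $\tau=\{0=\tau_0<\tau_1<\cdots\}$ be the set of meeting times of $X$ and $X'$. The product form of $Q_2$ has two consequences.

* At each meeting, the shifted environment and paths start afresh with law $Q_2$, independently of the past.
* Given both paths, the time layers are independent. Layer $t$ has density proportional to $w_{t,X_t}(Z_{t+1})\,w_{t,X_t'}(Z'_{t+1})$.

Thus $\tau$ is an aperiodic recurrent renewal process. By (3.1),
$$Q_2(\tau_1=t)=\rho_1(2,t)\le Ct^{-3/2}.\tag{3.2}$$
Put $r(t)=Q_2(t\in\tau)$ and $\bar r(n)=\sum_{t=0}^nr(t)$, with $\bar r(n)=0$ for $n<0$. We have $Q_2(\tau_k>n)\le kE_2[\tau_1\wedge n]/n\le Ck/\sqrt n$. Therefore
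$$\bar r(n)\ge c\sqrt n.\tag{3.3}$$

**Lemma 4.** $E_2[\log M_n]/\log n\to\infty$.

Conditioning on one size-biased path is an idea of Birkner [Bi]. The role of $\sum_tr(t)^2$ in detecting a hidden renewal process appears in [HK]. When $d=3$, that sum gives only a bound of order $\log n$. We gain an unbounded factor by predicting meetings from the recently observed weights.

*Proof.* **Step 1: a statistic that detects meetings.** Define
$$\chi(w,z)=\sum_{z'}w(z')h(z'-z),\qquad\psi(w,z)=\chi(w,z)-\frac{\mathbb E[w(z)\chi(w,z)]}{\hat q(z)},$$
and $\psi_t=\psi(w_{t,X_t},Z_{t+1})$. Then $|\psi_t|\le b$, and $\mathbb E[w(z)\psi(w,z)]=0$ for each $z$. Let
$$a=\sum_z\mathbb E[w(z)\chi(w,z)\psi(w,z)]=\sum_z\mathbb E[w(z)\psi(w,z)^2].$$
If $a=0$, then each $\chi(w,z)$ is deterministic, and
$$B=\sum_z\mathbb E[w(z)\chi(w,z)]=\sum_{z,z'}\hat q(z)\hat q(z')h(z'-z).$$
The last sum is the return probability of a transient walk, which contradicts $B=1$. Hence $a>0$.

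Directly from the definitions,
$$E_1[\psi_t\mid\mathcal G_t]=0,\qquad E_2[\psi_t\mid\mathcal G'_t]=a\mathbf 1_{t\in\tau}.$$
Furthermore, under $Q_2$ and given both paths,
$$\text{the }\psi_t\text{ are independent, and }\psi_t\text{ is centered whenever }t\notin\tau.\tag{3.4}$$

Set $\hat r_t=Q_2(t\in\tau\mid\mathcal G_t)$. The conditional means of $\psi_t$ given $\mathcal G_t$ under $Q_2$ and $Q_1$ differ by $a\hat r_t$. The chain rule for relative entropy and Pinsker's inequality give
$$E_2[\log M_n]\ge\frac{a^2}{2b^2}\sum_{t<n}E_2[\hat r_t^2].\tag{3.5}$$
By the renewal theorem, $r(t)$ converges. If its limit is positive, then (3.5) grows linearly, because $E_2[\hat r_t^2]\ge r(t)^2$. So assume that $r(t)\to0$.

**Step 2: a linear predictor.** Hardy's inequality states that $\sum_{n\le N}(n^{-1}\sum_{j=1}^nx_j)^2\le4\sum_{j\le N}x_j^2$. For $A>0$ it implies
$$\sum_{j\le n}x_j\ge A\sqrt n\ \text{ for all large }n\quad\Longrightarrow\quad\liminf_{n\to\infty}\frac1{\log n}\sum_{j\le n}x_j^2\ge\frac{A^2}4.\tag{3.6}$$

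For $j\ge1$, let $\lambda_j=E_2[\psi_0\mathbf 1_{j\in\tau}]$. By the renewal property and dominated convergence,
$$\frac1{\bar r(n)}\sum_{j=1}^n\lambda_j=E_2\Big[\psi_0\,\frac{\bar r(n-\tau_1)}{\bar r(n)}\Big]\longrightarrow a.$$
Hence $\Lambda_m:=\sum_{j=1}^m\lambda_j^2\to\infty$, by (3.3) and (3.6).

Fix $m$ with $\Lambda_m>0$. For $t\ge m$, the variable $Y_t=\sum_{j=1}^m\lambda_j\psi_{t-j}$ is $\mathcal G_t$-measurable. By (3.4) and the renewal property, $E_2[\psi_{t-j}\mathbf 1_{t\in\tau}]=r(t-j)\lambda_j$. Thus
$$y_t:=E_2[Y_t\hat r_t]=\sum_{j=1}^m\lambda_j^2\,r(t-j).$$
Again by (3.4), $|E_2[\psi_s\psi_{s'}]|\le b^2r(s)$ for $s\ne s'$. Since $r(s)\to0$, we have $E_2[Y_t^2]\le2b^2\Lambda_m$ for large $t$. For such $t$, the Cauchy–Schwarz inequality gives
$$E_2[\hat r_t^2]\ge\frac{y_t^2}{2b^2\Lambda_m}.$$

For large $n$, we have $\sum_{t=m}^ny_t\ge\Lambda_m(\bar r(n)-m)\ge c\Lambda_m\sqrt n$, with $c$ independent of $m$. Now (3.5) and (3.6) give
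$$\liminf_{n\to\infty}\frac{E_2[\log M_n]}{\log n}\ge c'\Lambda_m,$$
with $c'>0$ independent of $m$. Let $m\to\infty$. $\square$

*Proof of Proposition 2.* Let $L_k=\log W_{\tau_k}(X_{\tau_k})$. By the definition of $Q_2$,
$$\rho_k(p)=E_2[e^{(p-2)L_k}].\tag{3.7}$$
We first show that $E_2L_k>0$ for some $k$.

Under $Q_2$, the sequence $(1/M_n)$ is a positive $(\mathcal G_n)$-martingale. Since $\tau_k\ge k$, the maximal inequality gives
$$Q_2\big(\log M_k-\log M_{\tau_k}\ge y\big)\le e^{-y}\qquad(y\ge0).$$
Next, for every $t$ and $\varepsilon>0$,
$$Q_2\big(t\in\tau,\ W_t(X_t)\le\varepsilon M_t\big)=E_1\big[W_t(X_t);\,W_t(X_t)\le\varepsilon M_t\big]\le\varepsilon.$$
Take $\varepsilon=e^{-y}t^{-2}$ and sum over $t\ge1$. This gives
$$Q_2\big(\log M_{\tau_k}-L_k-2\log\tau_k\ge y\big)\le2e^{-y}.$$
Finally, (3.2) implies $E_2[\log\tau_k]\le3\log E_2[\tau_k^{1/3}]\le3\log(Ck)$. Combining these three bounds,
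$$E_2L_k\ge E_2[\log M_k]-6\log k-C.$$
By Lemma 4, we can fix $k$ for which the right side is positive.

As $\varepsilon\downarrow0$, the variables $(1-e^{-\varepsilon L_k})/\varepsilon$ increase to $L_k$. They are integrable for small $\varepsilon$, by (3.7) and Lemma 3(i). Monotone convergence now shows that $\rho_k(2-\varepsilon)<1$ for all small $\varepsilon>0$. $\square$

## 4. Comparing the two rate functions

### 4.1. Proof of Theorem 1

**(c)$\Rightarrow$(d).** If $d(\xi)=0$, there is a single weight $w$, with $\mathbb Ew=1$ and $\mathbb E[w\log w]\le0$. Hence $w=1$ a.s. If $d(\xi)\in\{1,2\}$, or if $d(\xi)\ge3$ and $B>1$, apply Proposition 1. In the remaining case, Proposition 2 and Lemma 3 bound $(u_n)$ in $L^p$ for some $p>1+2/d(\xi)$. Doob's inequality then gives (d).

**(d)$\Rightarrow$(b).** In both cases of (d), the martingale is uniformly integrable, so $\mathbb Eu=1$. Decomposing according to the first step gives
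$$u=\sum_zw(z)\,u\circ T_{1,z}\qquad\mathbb P\text{-a.s.}\tag{4.1}$$
Fix $z$ with $q^\xi(z)>0$. Up to a null set, $\{u=0\}\subset T_{1,z}^{-1}\{u=0\}$. Since $T_{1,z}$ preserves $\mathbb P$ and is ergodic, $\mathbb P(u=0)\in\{0,1\}$. Hence $u>0$ a.s. Only uniform integrability was used here.

**(b)$\Rightarrow$(a).** On the support of $q^\xi$, the function $\log(q^\xi/q)$ agrees with an affine function $\ell$, and $\ell(\xi)=I_a(\xi)$. Consequently,
$$W_n(x)\le P^\omega_{o,o}(X_n=x)\,e^{n\ell(x/n)}.$$
The sum of $W_n(x)$ over $|x/n-\xi|>\delta$ has exponentially small mean, so it tends to zero a.s. Since $u>0$, it follows that
$$\liminf_{n\to\infty}\frac1n\log P^\omega_{o,o}(D^\delta_{\xi,n})\ge-I_a(\xi)-C\delta.$$
Apply the quenched LDP upper bound and let $\delta\downarrow0$. This gives $I_q(\xi)\le I_a(\xi)$.

**(a)$\Rightarrow$(c).** We use the fractional moment criterion of Comets and Vargas [CV]. Suppose that $m_n'(1)>0$. Since $m_n(1)=1$, there are $p,\lambda\in(0,1)$ with $m_n(p)<\lambda$. By continuity, the same inequality holds at every $\xi'\in\operatorname{int}(\mathcal D)$ close to $\xi$.

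At such a $\xi'$, subadditivity of $r\mapsto r^p$ and independence give $\mathbb E[u_{kn}^p]\le\lambda^k$. The Borel–Cantelli lemma and $u_{N+1}\le bu_N$ imply
$$\limsup_{N\to\infty}\frac1N\log u_N\le-\kappa\quad\text{a.s.},\qquad\kappa:=\frac{|\log\lambda|}{pn}.$$
If $\theta'$ corresponds to $\xi'$, then
$$u_N\ge P^\omega_{o,o}(D^\delta_{\xi',N})\,e^{N(I_a(\xi')-|\theta'|\delta)}.$$
The quenched LDP lower bound, followed by $\delta\downarrow0$, gives $I_q(\xi')\ge I_a(\xi')+\kappa$. Letting $\xi'\to\xi$ shows that (a) fails. $\square$

### 4.2. A local moment bound

For the scalar polymer, sharper versions of the next lemma are in [J2, JL3], and [JL3] also proceeds by recursion over scales. The comparison with a fixed time in (4.2) follows an idea of Lacoin [L].

**Lemma 5.** *In the setting of Section 2.1, suppose that $\sigma>0$ and that $(u_n)$ is bounded in $L^r$ for some $r\in(1,2]$. Then $m_t(p)\le t^{-d(p-1)/2+o(1)}$ for every $p\in(1,r)$.*

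*Proof.* Write $W_n[G]=\sum_xW_n(x)G(x)$. We start with two estimates.

Let $\tau=\inf\{n:u_n>v\}$, where $v\ge1$. By (2.1) and Doob's inequality,
$$\sigma^2\,\mathbb E\sum_{t<\tau}S_t\le\mathbb E[(u^*\wedge bv)^2]\le Cv^{2-r},\qquad\mathbb P(\tau<\infty)\le Cv^{-r}.$$
Hence $\mathbb P(\sum_tS_t>v^2)\le Cv^{-r}$, and $(\sum_tS_t)^{1/2}\in L^p$.

For bounded $G$ and $t\le n$, put $G_t(x)=\hat E\,G(x+X_{n-t})$. Then
$$W_n[G]-W_m[G_m]=\sum_{t=m}^{n-1}\sum_xW_t(x)\sum_z\big(w_{t,x}(z)-\hat q(z)\big)G_{t+1}(x+z).$$
Burkholder's inequality, applied site by site, gives the first estimate:
$$\big\|W_n[G]-W_m[G_m]\big\|_p\le\varepsilon_m\|G\|_\infty,\qquad\varepsilon_m:=C\Big\|\Big(\sum_{t\ge m}S_t\Big)^{1/2}\Big\|_p\to0.\tag{4.2}$$

Let $F_n(x)=e^{2|x-n\xi|/\sqrt n}$, and define $\alpha\in(0,1)$ by $1/p=\alpha+(1-\alpha)/r$. Hölder's inequality gives $W_n[F_n]\le W_n[F_n^{1/\alpha}]^\alpha u_n^{1-\alpha}$. Applying it again, together with Hoeffding's inequality, gives the second estimate:
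$$\|W_n[F_n]\|_p\le\big(\hat E[F_n(X_n)^{1/\alpha}]\big)^\alpha\,\|u_n\|_r^{1-\alpha}\le C.\tag{4.3}$$

Fix an integer $K\ge8$, and then $m$ such that $\varepsilon_mK^d\le1$. For an integer $s$, put $s'=\lceil s/K\rceil$ and $n=s-s'$. Take $s$ so large that $s'\le s/4$, $m\le\sqrt s$ and $n-m\ge s/2$. We claim that, for every $y$,
$$\|W_n[G]\|_p\le C_0\,g_s(y),\qquad\text{where }G(x)=g_{s'}(y-x),\tag{4.4}$$
with $C_0$ independent of $K$.

Suppose first that $|y-s\xi|>(d/2)\sqrt s\log K$. Then
$$G(x)\le K^{d/2}s^{-d/2}e^{-2|y-s\xi|/\sqrt s}F_n(x)\le g_s(y)F_n(x),$$
and (4.3) gives (4.4).

Otherwise $\|G\|_\infty\le K^dg_s(y)$, so the error in (4.2) is at most $g_s(y)$. For $|x|\le m$, the bound (2.3) and the triangle inequality give
$$G_m(x)=\sum_{y'}\hat q_{n-m}(y-x-y')g_{s'}(y')\le Cg_s(y)\sum_{y'}e^{|y'-s'\xi|/\sqrt s}g_{s'}(y')\le Cg_s(y).$$
The last step uses $\sqrt s\ge2\sqrt{s'}$, and the constants do not depend on $K$ or $m$. Thus $\|W_m[G_m]\|_p\le Cg_s(y)\|u_m\|_p$, which proves (4.4).

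Let $c_s=\max_y\|W_s(y)\|_p/g_s(y)$. We have $W_s(y)=\sum_xW_n(x)\,W_{s'}(y-x)\circ T_{n,x}$. Minkowski's inequality given $\mathcal F_n$, followed by (4.4), shows that $c_s\le C_0c_{\lceil s/K\rceil}$ for all large $s$. Iterating,
$$\limsup_{s\to\infty}\frac{\log c_s}{\log s}\le\frac{\log C_0}{\log K}.$$
As $K$ is arbitrary, $c_s\le s^{o(1)}$. The lemma follows from $\sum_yg_s(y)^p\le Cs^{-d(p-1)/2}$. $\square$

### 4.3. Proofs of Theorems 2 and 3

*Proof of Theorem 2.* Suppose that $\rho_k(p)<1$ at $\xi$, for some $k$ and $p\in(1+2/d,2]$. By Lemma 3, the martingale is bounded in $L^p$ at all nearby velocities. Its limit there is positive, as shown in Section 4.1. Hence $\xi$ is an interior point of $\mathcal E$. Together with Proposition 2, this proves (i).

Now let $\xi\in\partial\mathcal E$. Since $\mathcal E$ is closed, Theorem 1(d) gives the moments of order below $1+2/d$, and also $u_n=\mathbb E[u\mid\mathcal F_n]$. By (i), $1<B\le1+\sigma^2$, so $\sigma>0$.

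Suppose that $u\in L^r$ for some $r\in(1+2/d,2]$, and take $p\in(1+2/d,r)$. Lemma 5 gives $\sum_tm_t(p)<\infty$. By Lemma 3, $\rho_k(p)<1$ for some $k$. This makes $\xi$ an interior point of $\mathcal E$, a contradiction.

Finally, if $\pi(z)$ is not deterministic, then the vertex $z$ is not in $\mathcal E$, by Theorem 1(d). So the connected set $\operatorname{int}(\mathcal D)$ meets the complement of the closed set $\mathcal E$. It also contains $\xi_o\in\mathcal E$, and therefore meets $\partial\mathcal E$. $\square$

*Proof of Theorem 3.* Fix $t>0$ and define a random probability vector $\pi^0$ as follows. With probability $1/2$, it is supported on $\{\pm e_1\}$, with
$$\pi^0(e_1)=\frac1{1+e^t},\qquad\pi^0(-e_1)=\frac{e^t}{1+e^t}.$$
Otherwise it is a point mass at a uniformly chosen element of $U\setminus\{\pm e_1\}$. Put $q=\mathbb E\pi^0$ and $\pi=(1-\varepsilon)\pi^0+\varepsilon q$. For $\varepsilon\in(0,1)$, this law is uniformly elliptic and has mean $q$.

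For both $\theta=0$ and $\theta=te_1$, we have $\sum_z\pi(z)e^{\langle\theta,z\rangle}=1$ a.s. Hence $u\equiv1$ at the two corresponding velocities, and both belong to $\mathcal E$. Their first coordinates have opposite signs. If $d\ge3$, both are interior points by Theorem 2(i), since $B\le1+\sigma^2=1$. It remains to choose $t$ and $\varepsilon$ so that $\mathcal E$ misses the hyperplane $\{\xi^1=0\}$.

An interior velocity on this hyperplane has $\theta^1=t/2$. Since $\phi(\theta)\ge1/2$, it satisfies
$$q^\xi(\pm e_1)\le\eta:=\frac{e^{t/2}}{1+e^t}.$$
By continuity, this bound holds at every $\xi\in\mathcal D$ with $\xi^1=0$. Now
$$m_1'(1)=I_a(\xi)+\sum_zq^\xi(z)\,\frac{\mathbb E[\pi(z)\log\pi(z)]}{q(z)}.$$
The set $\{\pm e_1\}$ has $q$-mass $1/2$. If $\eta<1/4$, Pinsker's inequality therefore gives $I_a(\xi)\ge2(1/2-2\eta)^2$. As $\varepsilon\downarrow0$, the ratio in the sum tends to $0$ for $z\ne\pm e_1$. For $z=\pm e_1$, its limit is at least $-\log(1+e^t)$. Thus, uniformly on the hyperplane,
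$$m_1'(1)\ge2(1/2-2\eta)^2-2\eta\log(1+e^t)-o(1)\qquad(\varepsilon\downarrow0).$$
This is positive if we first take $t$ large and then $\varepsilon$ small. Theorem 1(c) completes the proof. $\square$

## 5. The conditioned environment process

Let $\xi\in\operatorname{int}(\mathcal D)$. The measure $Q_1$ of Section 3.2 is defined for all values of $d$ and $B$. In terms of it, (1.2) reads
$$\int f\,d\bar\mu_\xi^\infty=E_1[f_N],\tag{5.1}$$
whenever $f$ involves no layer before time $-N$, with $N\ge0$. By a monotone class argument, $f$ may depend on all later layers and on all steps. In particular, $\mu_\xi^1$ has density $u_n$ with respect to $\mathbb P$ on $\mathcal F_n$.

*Proof of Theorem 4.* (i) By Theorem 1, $u>0$ and $u_n\to u$ in $L^1$. By (4.1), $\bar\pi^\xi$ is a transition kernel. Let $P^{\xi,\omega}$ be the path measure it induces. For a path $\gamma$ of length $n$,
$$u(\omega)P^{\xi,\omega}(\gamma)=w(\gamma)\,u(T_{n,\gamma_n}\omega).$$
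The last factor has mean one and is independent of $\mathcal F_n$. Hence $Q_1=u(\omega)\mathbb P(d\omega)P^{\xi,\omega}$ on the layers at nonnegative times and the path.

The Markov property at time $N$ and (5.1) now give $\bar\mu_\xi^\infty=\mu_\xi^1(d\omega)P^{\xi,\omega}$. So the stationary process $\mu_\xi^\infty$ is Markov with kernel $\bar\pi^\xi$. If $A\in\mathcal B_{-N}^+$ is $\mathbb P$-null, then so is every $T_{N,x}^{-1}A$, and (5.1) gives $\mu_\xi^1(A)=0$.

For uniqueness, let $\nu$ be invariant and absolutely continuous on $\mathcal B_0^+$. Since $u>0$, its density there can be written as $\Phi u$. Let $F$ be a bounded function of the layers $-N,\dots,N$. For $n\ge N$, invariance gives
$$\int F\,d\nu=E_1[\Phi\,F(T_{n,X_n}\omega)].$$
Under $Q_1$, the variable $F(T_{n,X_n}\omega)$ is independent of $\mathcal F_{n-N}$ and has mean $\int F\,d\mu_\xi^1$. Also, $E_1[\Phi\mid\mathcal F_{n-N}]\to\Phi$ in $L^1(Q_1)$, and $E_1\Phi=1$. Letting $n\to\infty$ shows that $\nu=\mu_\xi^1$.

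(ii) By Theorem 1 and the zero–one law following (4.1), $u=0$ a.s. The densities $u_n$ therefore tend to zero, which proves singularity.

By Theorem 1(c), there is $k$ with $m_k'(1)>0$. The function
$$f(\omega,(z_i)_{i\ge1})=\log W_k(z_1+\dots+z_k)$$
is local, and (5.1) gives $\int f\,d\bar\mu_\xi^\infty=m_k'(1)$. Fix any nearest-neighbor path from the origin and any $i\in\{0,\dots,k-1\}$. Repeated use of (2.2) gives
$$\sum_{j<n,\ j\equiv i\ (\mathrm{mod}\ k)}f_j\le\log u^*-\log W_i(X_i)\le\log u^*+k\log b.$$
Summing over $i$, we get
$$\sum_{j<n}f_j\le k\log u^*+k^2\log b.$$
The right side is a.s. finite and depends neither on $n$ nor on the path. The claim follows with $\varepsilon=m_k'(1)/2$. $\square$

## References

[Ba] R. Bazaes. Localization at the boundary for conditioned random walks in random environment in dimensions two and higher. arXiv:1911.06430.

[BHL] G. Barraquand, A. K. Hartmann and P. Le Doussal. Random walks in Dirichlet random environment in dimension $d+1$. arXiv:2607.20279.

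[Bi] M. Birkner. A condition for weak disorder for directed polymers in random environment. *Electron. Commun. Probab.* 9 (2004).

[BMRS] R. Bazaes, C. Mukherjee, A. Ramírez and S. Saglietti. Quenched and averaged large deviation rate functions for random walks in random environments: the impact of disorder. arXiv:1906.05328. For the boundary, see arXiv:2101.04606.

[BS] M. Birkner and R. Sun. Annealed vs quenched critical points for a random walk pinning model. *Ann. Inst. H. Poincaré Probab. Statist.* 46 (2010). Disorder relevance for the random walk pinning model in dimension 3. *Ibid.* 47 (2011).

[BT] Q. Berger and F. L. Toninelli. On the critical point of the random walk pinning model in dimension $d=3$. *Electron. J. Probab.* 15 (2010).

[CH] P. Carmona and Y. Hu. Strong disorder implies strong localization for directed polymers in a random environment. *ALEA* 2 (2006).

[CV] F. Comets and V. Vargas. Majorizing multiplicative cascades for directed polymers in random media. *ALEA* 2 (2006).

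[HK] M. Harris and M. Keane. Random coin tossing. *Probab. Theory Related Fields* 109 (1997).

[J1] S. Junk. Fluctuations of partition functions of directed polymers in weak disorder beyond the $L^2$-phase. arXiv:2202.02907.

[J2] S. Junk. Local limit theorem for directed polymers beyond the $L^2$-phase. arXiv:2307.05097.

[JL1] S. Junk and H. Lacoin. Strong disorder and very strong disorder are equivalent for directed polymers. arXiv:2402.02562.

[JL2] S. Junk and H. Lacoin. Coincidence of critical points for directed polymers for general environments and random walks. arXiv:2502.04113.

[JL3] S. Junk and H. Lacoin. Local limit theorem for directed polymers in a random environment in the full weak disorder regime. arXiv:2611.02998.

[L] H. Lacoin. A short proof of diffusivity for the directed polymers in the weak disorder phase. Preprint (2024).

[RSY] F. Rassoul-Agha, T. Seppäläinen and A. Yilmaz. Averaged vs. quenched large deviations and entropy for random walk in a dynamic random environment. *Electron. J. Probab.* 22 (2017), no. 57.

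[Y] A. Yilmaz. Large deviations for random walk in a space–time product environment. *Ann. Probab.* 37 (2009), 189–205.

[YZ] A. Yilmaz and O. Zeitouni. Differing averaged and quenched large deviations for random walks in random environments in dimensions two and three. arXiv:0910.1169.
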